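\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Continuous spatial fluctuation theorem for interacting lattice gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Microscopic proofs of spatial fluctuation theorems use a symmetry of the dynamics, so on a lattice
they relate only finitely many directions of the current. We prove a continuous version for exclusion
processes with finite-range speed change, gradient or not, in the limit of weak field and large volume.
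We compute the large deviation function of the current in dimension $d\ge3$, and in $d=2$ when the
anisotropy does not depend on the density. A linear map gives a fluctuation relation if and only if
it preserves the mobility matrix at every density. In particular, cubic symmetry of the rates implies
the relation for all rotations. This can fail when the field is $E/L$, with $L$ the linear size:
for simple exclusion at half filling the rotational relation then holds if and only if $|E|\le2\pi$.
\end{abstract}

\noindent{\it Keywords}: Fluctuation theorem, Large deviations, Non-gradient lattice gases,
Dynamical phase transitions

\section{Introduction}

Much of what is known about systems out of equilibrium is expressed through the large deviation
function (LDF) of the current \cite{MFT}. This function can seldom be computed for interacting
particles, which makes its symmetries valuable. The best known is the Gallavotti--Cohen relation
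\cite{GC,LS,Maes}. It comes from time reversal and compares a current with its opposite.

In more than one dimension one would like to compare currents pointing in arbitrary directions.
Hurtado \emph{et al.} \cite{IFR} obtained such an isometric relation within Macroscopic Fluctuation
Theory (MFT), under assumptions on the optimal density and current profiles, and anisotropic systems
were treated in \cite{AFR}. P\'erez-Espigares, Redig and Giardin\`a \cite{SFT} then derived a
\emph{spatial fluctuation theorem} (SFT) from an invariance of the microscopic path measure.
Their approach has been extended to other observables \cite{MPG} and to general bijections of
path space \cite{CM}. These theorems all need a transformation of the trajectories, and a generic
rotation does not act on the trajectories of a lattice gas. It is stated in \cite{SFT} that the
lattice symmetries become continuous in large systems, but this is verified there only for
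independent walkers.

For interacting particles the statement is delicate, because a current fluctuation may be produced
by an inhomogeneous, time-dependent profile \cite{BD,BDGJL}. MFT calculations and simulations show
a direction-dependent structure once this happens, both with reservoirs \cite{wAP} and on the
torus \cite{TPGH}. The closest rigorous result is due to Bertini, Gabrielli and Landim \cite{BGL}.
For simple exclusion in a field of order $1/L$, they represent the current LDF as an infimum over
stationary laws of macroscopic paths.

In this paper we prove a continuous SFT from the microscopic dynamics of interacting particles.
We assume no lattice symmetry, no gradient condition and no form of the optimal profile.
The symmetry group of the fluctuations turns out to be that of the mobility matrix, and the theorem
includes the non-Gaussian fluctuations produced by phase separation. It requires the system to be
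large compared with the inverse field. Section~\ref{sec:diff} shows that this requirement cannot be
dropped: in the scaling of \cite{SFT} the continuous symmetry can fail, above a threshold that we
determine exactly for simple exclusion at half filling.

\section{Discrete systems}

We consider $N$ particles on the torus $(\Z/L\Z)^d$, with occupation numbers $\eta_x\in\{0,1\}$.
For a bond $b=(x,x+e_s)$, let $\eta^b$ be the configuration with $\eta_x$ and $\eta_{x+e_s}$
exchanged, and let $\xi_b=(\eta_x-\eta_{x+e_s})e_s$ be the resulting particle displacement.
We write $f^b(\eta)=f(\eta^b)$, $\nabla_bf=f^b-f$, and $\tau_x$ for translation by $x$.
A function is \emph{local} if it depends on finitely many sites. In continuous time,
\begin{equation}\label{rates}
\eta\to\eta^b\quad\text{at rate}\quad c_b(\eta)\,e^{\eps E\cdot\xi_b(\eta)},
\qquad c_{(x,x+e_s)}=\tau_xc_s .
\end{equation}
Here $\eps E$ is the external field, and $c_s$ is any strictly positive local function that does not
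depend on $\eta_0$ and $\eta_{e_s}$. At $E=0$ the uniform measure $\la\cdot\ra$ on $N$-particle
configurations is reversible. We start the process from this measure.

The current $Q_T$ is $\eps$ times the total displacement of the particles up to time $T$.
The choice $\eps=1/L$ gives the scaling of \cite{SFT}. Define
\[
\mu_{T,L,\eps}(\lambda)=\frac{\ln Z_T(\lambda)}{T\eps^2L^d},
\qquad Z_T(\lambda)=\mathbb E\big(e^{\lambda\cdot Q_T}\big),
\]
where $T=\infty$ stands for the long-time limit. By the G\"artner--Ellis theorem,
$Q_T/(T\eps^2L^d)$ satisfies a large deviation principle as $T\to\infty$, with speed $T\eps^2L^d$
and LDF $I_{L,\eps}(q)=\sup_\lambda[\lambda\cdot q-\mu_{\infty,L,\eps}(\lambda)]$.
Limits will be taken along arbitrary sequences with
\begin{equation}\label{limit}
L\to\infty,\qquad \eps\to0,\qquad \eps^2T\to\infty,\qquad N/L^d\to\rho\in(0,1),
\end{equation}
and $T=\infty$ is allowed.

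Let $\la\cdot\ra_r$ be the Bernoulli measure of density $r$ on $\Z^d$, and put
$\Gamma_F=\sum_x\tau_xF$. The mobility is the symmetric matrix given by the usual variational
formula \cite{Spohn,FUY}
\begin{equation}\label{mob}
p\cdot\sigma(r)p=\inf_{F\text{ local}}\cE^p_r(F),\qquad
\cE^p_r(F)=\sum_{b=(0,e_s)}\big\la c_b\,(p\cdot\xi_b+\nabla_b\Gamma_F)^2\big\ra_r ,
\end{equation}
the sum being over $s=1,\dots,d$. Set
\[
\gamma_\lambda(r)=\tfrac12\big[(\lambda+E)\cdot\sigma(r)(\lambda+E)-E\cdot\sigma(r)E\big],
\]
and let $\widehat\gamma_\lambda$ be the smallest concave function on $[0,1]$ lying above
$\gamma_\lambda$.

\begin{theorem*}[Continuous spatial fluctuation theorem]\mbox{}
\begin{enumerate}
\item[(i)] In every dimension, in the limit \eqref{limit},
\[
\gamma_\lambda(\rho)\le\liminf\mu_{T,L,\eps}(\lambda)
\le\limsup\mu_{T,L,\eps}(\lambda)\le\widehat\gamma_\lambda(\rho).
\]
\item[(ii)] Assume also that $\eps L\to\infty$, and that either $d\ge3$, or $d=2$ and the matrices
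$\sigma(r)$ are multiples of one fixed matrix. Then
\begin{equation}\label{main}
\mu_{T,L,\eps}(\lambda)\to\mu(\lambda):=\widehat\gamma_\lambda(\rho),\qquad
I_{L,\eps}(q)\to I(q):=\sup_\lambda\,[\lambda\cdot q-\mu(\lambda)].
\end{equation}
\item[(iii)] In the setting of (ii), let $U$ be an invertible real $d\times d$ matrix. The relations
\begin{align}
\mu(\lambda)&=\mu\big((U^{-1})^t(\lambda+E)-E\big),\label{sftmu}\\
I(q)-I(Uq)&=(U^tE-E)\cdot q\label{sftI}
\end{align}
hold for all $\rho,E,\lambda,q$ if and only if
\begin{equation}\label{stab}
U\sigma(r)U^t=\sigma(r)\qquad\text{for all }r\in[0,1].
\end{equation}
\end{enumerate}
\end{theorem*}

Equations \eqref{sftmu} and \eqref{sftI} have the form found in \cite{SFT}. Here they are
asymptotic, and $U$ need not preserve the lattice. Since the sequence in \eqref{limit} is arbitrary,
the theorem covers the case where the limits of long time and large volume are taken at fixed field,
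and the field is made small afterwards.

The proof uses two lemmas. We write $h=\lambda+E$ throughout. A \emph{form} is a family $g=(g_b)$
of functions with $g_b(\eta^b)=-g_b(\eta)$, that is, a flow on the graph of configurations.
Its divergence is $\dv g=\sum_bg_b$. For any measure invariant under exchanges,
\begin{equation}\label{parts}
\sum_b\la g_b\nabla_b\phi\ra=-2\la\phi\,\dv g\ra .
\end{equation}
For a real function $\phi$, and $f>0$ with $\la f^2\ra=1$, define
\begin{align*}
K(f,\phi)&=\sum_b\big\la c_bff^b\,[\cosh(\eps h\cdot\xi_b+\nabla_b\phi)-1]\big\ra,\\
D(f)&=\sum_b\big\la c_bff^b\,[\cosh(\eps E\cdot\xi_b-\nabla_b\ln f)-1]\big\ra .
\end{align*}
The first lemma is a version of the Donsker--Varadhan principle \cite{DV}.

\begin{lemma}\label{lem:var}
For all such $f$ and $\phi$,
\begin{equation}\label{sandwich}
\inf_{\phi'}K(f,\phi')-D(f)-\frac{L^d\ln2}{T}\le\frac{\ln Z_T(\lambda)}{T}
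\le\max_{f'}\,[K(f',\phi)-D(f')]+\frac{2\|\phi\|_\infty}{T},
\end{equation}
and the maximiser is unique. Moreover, for every form $J$ with $\dv J=0$,
\begin{equation}\label{flow}
\inf_{\phi'}K(f,\phi')\ge\frac{\eps^2}{2}\sum_b
\Big\la 2J_b\,h\cdot\xi_b-\frac{J_b^2}{c_bff^b}\Big\ra .
\end{equation}
\end{lemma}

\begin{proof}
We have $Z_T=\la e^{T\cL}1\ra$, where
$\cL f=\sum_bc_b(e^{\eps h\cdot\xi_b}f^b-e^{\eps E\cdot\xi_b}f)$ is the tilted generator.
Put $\cL_\phi=e^{-\phi}\cL e^{\phi}$. Symmetrising each term under $\eta\to\eta^b$ gives
\[
\la f\,\cL_\phi f\ra=K(f,\phi)-D(f).
\]
The maximum in \eqref{sandwich} is therefore the top eigenvalue of the symmetric part of
$\cL_\phi$, and the maximiser is unique by the Perron--Frobenius theorem. This eigenvalue bounds the
growth rate of $e^{T\cL_\phi}$ in $L^2$. As $Z_T=\la e^\phi e^{T\cL_\phi}e^{-\phi}\ra$, the upper
bound follows.

Let $\Lambda$ and $\psi>0$ be the Perron eigenvalue and eigenvector of $\cL$.
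Taking $e^{\phi'}=\psi/f$ gives $K(f,\phi')-D(f)=\Lambda$. The sum of the entries of a non-negative
matrix is at least its spectral radius, so $Z_T\ge2^{-L^d}e^{T\Lambda}$. This is the lower bound.

For \eqref{flow}, let $X_b=\eps h\cdot\xi_b+\nabla_b\phi'$. Use $\cosh X_b-1\ge X_b^2/2$, then
$c_bff^bX_b^2\ge2\eps J_bX_b-\eps^2J_b^2/(c_bff^b)$, and then \eqref{parts}.
\end{proof}

The second lemma supplies the test functions. A form on $\Z^d$ is \emph{covariant} if
$g_{b+x}=\tau_xg_b$. Examples are $p\cdot\xi$ and $\nabla\Gamma_F$. For covariant forms set
\[
(g,g')_r=\sum_{b=(0,e_s)}\la g_bg'_b\ra_r,\qquad
\cJ^p_r(g)=2(g,p\cdot\xi)_r-(g,g/c)_r .
\]
A local covariant form is called \emph{divergence free} if $\dv g=0$ on all large tori.
Applying \eqref{parts} on such a torus shows that then
\begin{equation}\label{orth}
(g,\nabla\Gamma_F)_r=0\qquad\text{for all local }F .
\end{equation}
A \emph{cycle} in a finite box $\Delta$ is a form $z$ with $\dv z=0$ that is supported on the bonds
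of $\Delta$ and depends only on the sites of $\Delta$. We denote by $\bar z$ the sum of its translates,
$\bar z_b=\sum_x\tau_xz_{b-x}$. The forms $\bar z$ and $v\cdot\xi$, $v\in\R^d$, are divergence free.
In particular \eqref{orth} gives $p\cdot\sigma(r)p\ge2r(1-r)|p|^2\min c$.

We need one result from the theory of non-gradient systems, Varadhan's decomposition of closed
forms \cite{Var}. For exclusion dynamics it is proved in \cite{FUY} and \cite[Theorem 2]{BS}.
\begin{quote}
Let $0<r<1$ and let $\omega$ be a covariant form with $(\omega,\omega)_r<\infty$. Suppose that for
every finite box $\Delta$ there is a function $H$ of $\eta_\Delta$ such that
$\la\omega_b\,|\,\eta_\Delta\ra_r=\nabla_bH$ for all $b\subset\Delta$. Then $\omega$ is a limit,
in the norm of $(\cdot,\cdot)_r$, of forms $p\cdot\xi+\nabla\Gamma_F$ with $p\in\R^d$ and $F$ local.
\end{quote}

\begin{lemma}\label{lem:dual}
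Let $p\in\R^d$ and $\delta>0$.
\begin{enumerate}
\item[(a)] For $0<r<1$ and $v=\sigma(r)p/(2r(1-r))$, there is a cycle $z$ with
$\cJ^p_r(v\cdot\xi+\bar z)>p\cdot\sigma(r)p-\delta$.
\item[(b)] The matrix $\sigma$ is continuous on $[0,1]$. There are a local function $F$ and a
divergence-free local covariant form $g$ such that, for all $r\in[0,1]$,
\[
\cE^p_r(F)\le p\cdot\sigma(r)p+\delta,\qquad \cJ^p_r(g)\ge p\cdot\sigma(r)p-\delta .
\]
\end{enumerate}
\end{lemma}

Part (a) is a Thomson principle, and a related one has been given by Shapira \cite{Sha}.
The continuity of $\sigma$ and the existence of $F$ are known \cite{FUY}. The additional point in (b)
is that one exactly divergence-free flow is nearly optimal at all densities.

\begin{proof}
(a) For a covariant form $\omega$ and a cycle $z$ in $\Delta$ we have
$(\omega,\bar z)_r=\sum_{b\subset\Delta}\la\omega_bz_b\ra_r$. On a finite graph, a flow orthogonal
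to all divergence-free flows is a gradient. Hence a form orthogonal to every $\bar z$ satisfies the
hypothesis of Varadhan's decomposition. Taking orthogonal complements, a form orthogonal to all
$p'\cdot\xi+\nabla\Gamma_F$ lies in the closure of the linear space $\{\bar z\}$.

Let $\omega^p$ minimise $(c\omega,\omega)_r$ over the closure of $\{p\cdot\xi+\nabla\Gamma_F\}$,
with $p$ fixed, and put $j=c\,\omega^p$. The minimiser is linear in $p$, and
\[
(j,\nabla\Gamma_F)_r=0,\qquad (j,p'\cdot\xi)_r=p'\cdot\sigma(r)p,\qquad
\cJ^p_r(j)=p\cdot\sigma(r)p .
\]
Since $(v\cdot\xi,p'\cdot\xi)_r=2r(1-r)\,v\cdot p'$, the form $j-v\cdot\xi$ is orthogonal to all
$p'\cdot\xi+\nabla\Gamma_F$. It is therefore a limit of forms $\bar z$, which proves (a).

(b) If $g$ is divergence free, \eqref{orth} gives $\cJ^p_r(g)\le\cE^p_r(F)$ for every $F$, so that
\[
\cJ^p_r(g)\le p\cdot\sigma(r)p\le\cE^p_r(F).
\]
The outer terms are polynomials in $r$ that vanish at $r=0,1$. By (a) and compactness, $[0,1]$ is
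covered by finitely many relatively open intervals, on the $i$th of which some $F_i$ and
$g_i=v_i\cdot\xi+\bar z_i$ satisfy $\cE^p_r(F_i)-\cJ^p_r(g_i)<\delta/2$. As $\delta$ is arbitrary,
$\sigma$ is continuous. Take a smooth partition of unity $(\vartheta_i)$ subordinate to this cover.
Since $\cE^p_r$ is convex and $\cJ^p_r$ is concave, $F^{(r)}=\sum_i\vartheta_i(r)F_i$ and
$g^{(r)}=\sum_i\vartheta_i(r)g_i$ are optimal within $\delta/2$ at density $r$.

We now replace $r$ by an empirical density. Let $\eta[X]$ be the mean occupation of a set $X$, let
$\Delta_\ell=[-\ell,\ell]^d$, and let $v(r)=\sum_i\vartheta_i(r)v_i$. Define
\[
F=\sum_i\vartheta_i(\eta[\Delta_\ell])F_i,\qquad
z=\sum_i\vartheta_i(\eta[\Delta_\ell])z_i,\qquad g=g'+\bar z,
\]
where
\begin{equation}\label{window}
g'_b=\frac1\ell\sum_{R\supset b}v(\eta[R])\cdot\xi_b
\end{equation}
and $R$ runs over the $\ell$ segments $R_y=\{y,y+e_s,\dots,y+\ell e_s\}$ that contain $b$.
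The expression \eqref{window} is modelled on the gradient dynamics of \cite{GLT,Nah}.

For large $\ell$ the form $z$ is a cycle, because exchanges inside $\Delta_\ell$ preserve
$\eta[\Delta_\ell]$. To see that $g'$ is divergence free, fix $s$, put
$n_y=\sum_{k=0}^{\ell-1}\eta_{y+ke_s}$, and choose $\Theta$ with
$\Theta(n)-\Theta(n-1)=e_s\cdot v(n/(\ell+1))$. On the torus,
\[
\ell\sum_{b\parallel e_s}g'_b=\sum_y e_s\cdot v(\eta[R_y])\,(\eta_y-\eta_{y+\ell e_s})
=\sum_y\big[\Theta(n_y)-\Theta(n_{y+e_s})\big]=0 .
\]

In $\nabla_b\Gamma_F$, the difference acts on a factor $\vartheta_i$ for $O(\ell^{d-1})$ translates,
each of which contributes $O(\ell^{-d})$. The number of remaining terms is bounded. By the law of
large numbers, $\nabla\Gamma_F-\nabla\Gamma_{F^{(r)}}$ and $g-g^{(r)}$ therefore tend to zero in the
norm of $(\cdot,\cdot)_r$, uniformly in $r$. Taking $\ell$ large proves (b).
\end{proof}

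\begin{proof}[Proof of the theorem]
\emph{Step 1: upper bound.} Take $F$ from Lemma~\ref{lem:dual}(b) with $p=h$, and $g$ from the same
statement with $p=E$. Put $\phi=\eps\Gamma_F$ in \eqref{sandwich}. Then
$\|\phi\|_\infty/T=o(\eps^2L^d)$. The maximiser $f$ is translation invariant, by uniqueness.
Since $0\le K(\cdot,\phi)\le C\eps^2L^d$, comparison with the constant function gives
$D(f)\le C\eps^2L^d$. With $\bar f_b=(f+f^b)/2$ we can write
\begin{equation}\label{Y}
\begin{gathered}
2D(f)=\sum_b\la c_bY_b^2\ra,\\
Y_b=e^{\eps E\cdot\xi_b/2}f-e^{-\eps E\cdot\xi_b/2}f^b
=f-f^b+\big(\eps E\cdot\xi_b+O(\eps^2)\big)\bar f_b .
\end{gathered}
\end{equation}
It follows that, for every bond,
\begin{equation}\label{apriori}
\la(f-f^b)^2\ra\le C\eps^2 .
\end{equation}

Pass to a subsequence along which the upper limit is attained and the measures $\la f^2\,\cdot\,\ra$
converge on local functions. By \eqref{apriori} the limit is exchangeable. By de Finetti's theorem it
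equals $\int\la\cdot\ra_r\,\pi(dr)$ for a probability measure $\pi$, whose mean is $\rho$.
The weights $ff^b$ and $\bar f_b^2$ give the same limit, again by \eqref{apriori}. Thus
\[
\frac{2K(f,\phi)}{\eps^2L^d}\to\int\cE^h_r(F)\,\pi(dr).
\]
Next insert $c_bY_b^2\ge2\eps g_b\bar f_bY_b-\eps^2g_b^2\bar f_b^2/c_b$ in \eqref{Y}.
The term of first order in $\eps$ vanishes exactly, because
$\sum_b\la g_b\bar f_b(f-f^b)\ra=\la f^2\dv g\ra=0$. Therefore
\[
\liminf\frac{2D(f)}{\eps^2L^d}\ge\int\cJ^E_r(g)\,\pi(dr).
\]
By Jensen's inequality,
$\limsup\mu_{T,L,\eps}(\lambda)\le\int\gamma_\lambda\,d\pi+\delta\le\widehat\gamma_\lambda(\rho)+\delta$.
Letting $\delta\to0$ gives the upper bound in (i) and (ii).

\medskip\noindent
\emph{Step 2: a layered trial state.} We work under the assumptions of (ii). Let $r_1,r_2\in(0,1)$
and $\theta_1,\theta_2>0$ satisfy $\theta_1+\theta_2=1$ and $\theta_1r_1+\theta_2r_2=\rho$.
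Since $\gamma_\lambda$ is continuous, it is enough to prove
\begin{equation}\label{goal}
\liminf\mu_{T,L,\eps}(\lambda)\ge\theta_1\gamma_\lambda(r_1)+\theta_2\gamma_\lambda(r_2).
\end{equation}
Fix $\delta>0$. By \eqref{mob} and Lemma~\ref{lem:dual}(a), choose local functions $F_i$ and forms
$g_i=v_i\cdot\xi+\bar z_i$ with
\begin{equation}\label{choice}
\cE^E_{r_i}(F_i)<E\cdot\sigma(r_i)E+\delta,\qquad
\cJ^h_{r_i}(g_i)>h\cdot\sigma(r_i)h-\delta .
\end{equation}
After a small change of $v_i$ we may assume that $v_i=t_ik_i$, with $t_i\in\R$ and $k_i\in\Z^d$.
When $d=2$ the original $v_1,v_2$ are parallel, and we take $k_1=k_2$. In all cases there is then
a nonzero $n\in\Z^d$ orthogonal to both $k_1$ and $k_2$.

Fix a small $\delta'>0$. Choose disjoint closed arcs $\mathcal A_i\subset\R/\Z$ of length
$\theta_i-\delta'$, and a smooth function $\varrho:\R/\Z\to(0,1)$ of mean $\rho$ that equals $r_i$
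in a neighbourhood of $\mathcal A_i$. Put
\[
\varrho_x=\varrho(n\cdot x/L),\qquad \alpha_x=\ln\frac{\varrho_x}{1-\varrho_x},\qquad
S_i=\{x:\ n\cdot x/L\in\mathcal A_i\}.
\]
The layers satisfy $S_i+k_i=S_i$.

Fix a large $\ell$. Divide the torus into cells, which are cubes of side $\ell$ together with
$O(\ell L^{d-1})$ leftover single sites. For a cube $B\subset S_i$ containing $N_B$ particles, set
\[
\Psi_B=\sum_{x:\ \operatorname{supp}\tau_xF_i\subset B}\big(\tau_xF_i-\la\tau_xF_i\,|\,N_B\ra\big),
\]
where $\la\cdot\,|\,N_B\ra$ is the uniform average over rearrangements inside $B$.
For all other cells set $\Psi_B=0$. The trial state is
\[
f^2=W\propto\prod_xe^{\alpha_x\eta_x}\prod_Bw_B,\qquad w_B=1-2\eps\Psi_B ,
\]
which is positive for small $\eps$. From now on $C$ is independent of $\ell$ and $\delta'$, while
$o(1)$ and $O(\eps)$ refer to the limit \eqref{limit} at fixed $\ell$ and $\delta'$.

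We claim that, for uniformly bounded functions $H_x$ depending on sites within a fixed distance of $x$,
\begin{equation}\label{local}
L^{-d}\sum_x\la WH_x\ra=L^{-d}\sum_x\la H_x\ra_{\varrho_x}+o(1).
\end{equation}
Without the constraint on the number of particles, $W$ defines a product measure over cells whose local
marginals are Bernoulli up to $o(1)$. Under that measure, any fixed deviation of $L^{-d}\sum_xH_x$
from its mean has probability exponentially small in $L^d$, by the bounded differences inequality.
So it suffices to show that the probability $p_N$ of having $N$ particles is $e^{-o(L^d)}$.
The factors $w_B$ do not affect the law $(p_M)$ of the particle number. Hence $(M+1)p_{M+1}/p_M$
lies between $(L^d-M)\min_xe^{\alpha_x}$ and $(L^d-M)\max_xe^{\alpha_x}$. By the law of large
numbers, some $M=N+o(L^d)$ has $p_M\ge1/(2L^d+2)$. These two facts prove the claim.

Call a bond \emph{$i$-good} if it lies in a cube $B\subset S_i$ at distance at least $C_0$ from the
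complement of $B$. Here $C_0$ is a large constant determined by $F_i$, $z_i$ and $k_i$.
The fraction of $i$-good bonds in each direction differs from $\theta_i$ by at most
$C(\delta'+1/\ell)+o(1)$.

Let $\Psi=\sum_B\Psi_B$. On $i$-good bonds $\nabla_b\Psi=\nabla_b\Gamma_{F_i}$. On every bond
$|\nabla_b\Psi|\le C$. Indeed, adding a particle at a uniformly chosen empty site of $B$ shows that
$\la\tau_xF_i\,|\,N_B\ra$ changes by at most $C\ell^{-d}$ when $N_B$ changes by one.
The increments of $\alpha$ are $O(1/L)=o(\eps)$, and so, uniformly,
\[
\eps E\cdot\xi_b-\nabla_b\ln f=\eps\,[E\cdot\xi_b+\nabla_b\Psi+o(1)],\qquad ff^b=W(1+o(1)).
\]
Together with \eqref{local} this gives
\begin{equation}\label{Dlow}
\frac{2D(f)}{\eps^2L^d}\le\sum_i\theta_i\,\cE^E_{r_i}(F_i)+C(\delta'+1/\ell)+o(1).
\end{equation}

\medskip\noindent
\emph{Step 3: a divergence-free flow in the trial state.} We construct a form $J$ with $\dv J=0$
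exactly and with $J\simeq Wg_i$ in $S_i$. For a set $X$ of bounded size, let $W_X$ be $W$ divided by
the factors $w_B$ of the cells that meet $X$. Then $W_X=W(1+O(\eps))$. If $X$ is within a bounded
distance of $S_i$, then $\alpha$ is constant on these cells, so $W_X$ is invariant under exchanges
within their union.

Put $G_y=\eta_yW_{\{y\}}$, and let $y,y'$ be neighbouring sites within a bounded distance of $S_i$.
If they lie in different cells $B\ni y$ and $B'\ni y'$, then
\[
G_y-G_{y'}=W_{\{y,y'\}}\big[\eta_y-\eta_{y'}-2\eps(\eta_y\Psi_{B'}-\eta_{y'}\Psi_B)\big].
\]
If they lie in the same cell, the last term is absent. Because the functions $\Psi_B$ are centred,
$\eta_y\Psi_{B'}-\eta_{y'}\Psi_B$ sums to zero over the configurations of $B\cup B'$ with any given
number of particles. These configurations form a connected graph. The function is therefore the
divergence of a form on $B\cup B'$, bounded independently of $\eps$ and $L$.
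We obtain a form $J^{y,y'}$, supported on the bonds of $B\cup B'$, with
\[
\dv J^{y,y'}=G_y-G_{y'},\qquad
J^{y,y'}_b=W\big[(\eta_y-\eta_{y'})\mathbf 1_{b=\{y,y'\}}+O(\eps)\big].
\]

Choose nearest-neighbour paths $y^i_0,y^i_1,\dots$ from $0$ to $k_i$, and a box $\Delta$ that
carries both cycles $z_i$. Define
\[
J_b=\sum_{i=1,2}\ \sum_{x\in S_i}\Big[t_i\sum_aJ_b^{\,x+y^i_{a-1},\,x+y^i_a}
+W_{x+\Delta}\,\tau_x(z_i)_{b-x}\Big].
\]
Each cycle term is a form with zero divergence, by the invariance of $W_{x+\Delta}$.
The path terms have total divergence $\sum_it_i\sum_{x\in S_i}(G_x-G_{x+k_i})$, which vanishes because
$S_i+k_i=S_i$. On $i$-good bonds $J_b=W[(g_i)_b+o(1)]$, and on all bonds $|J_b|\le(C+o(1))W$.
From \eqref{flow} and \eqref{local},
\begin{equation}\label{Klow}
\frac{2\inf_\phi K(f,\phi)}{\eps^2L^d}\ge\sum_i\theta_i\,\cJ^h_{r_i}(g_i)-C(\delta'+1/\ell)-o(1).
\end{equation}
Insert \eqref{choice}, \eqref{Dlow} and \eqref{Klow} in \eqref{sandwich}, and note that
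$L^d/T=o(\eps^2L^d)$. Letting $\ell\to\infty$ and $\delta'\to0$, and then $\delta\to0$,
proves \eqref{goal}.

For the lower bound in (i), repeat Steps 2 and 3 with a single layer of density $\rho$ that fills
the torus. No vector $n$ is needed and $\alpha$ is constant, so the extra assumptions of (ii) play
no role.

\medskip\noindent
\emph{Step 4: the fluctuation relations.} The convex functions $\mu_{\infty,L,\eps}$ converge to
$\mu$ locally uniformly, and $\mu(\lambda)\ge\gamma_\lambda(\rho)$ grows quadratically. By convexity
the maximisers defining $I_{L,\eps}(q)$ stay bounded. Hence $I_{L,\eps}(q)\to I(q)$, which
completes (ii).

Under \eqref{stab}, the substitution $h\to(U^{-1})^th$ leaves the whole function $\gamma_\lambda$
unchanged, and hence also its concave envelope. This is \eqref{sftmu}. The same substitution in the
Legendre transform gives \eqref{sftI}.

Conversely, \eqref{sftmu} and $\mu(0)=0$ imply that $\mu$ vanishes at $h=(U^{-1})^tE$ and at $h=U^tE$.
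Since $E$ is arbitrary, the lower bound in (i) gives
\[
U^{-1}\sigma(\rho)(U^{-1})^t\le\sigma(\rho),\qquad U\sigma(\rho)U^t\le\sigma(\rho)
\]
as quadratic forms. The first inequality is equivalent to $\sigma(\rho)\le U\sigma(\rho)U^t$.
As $\rho$ is arbitrary, \eqref{stab} follows.
\end{proof}

\section{Comments and examples}

The argument of \cite{SFT} uses a path measure whose density with respect to the zero-field measure
is a constant times $e^{E\cdot Q_T}$. For the rates \eqref{rates} this density is
\[
\exp\Big\{E\cdot Q_T-\int_0^T\sum_bc_b\big(e^{\eps E\cdot\xi_b}-1\big)\,dt\Big\},
\]
and the integral depends on the path. For these interacting systems, then, that argument does not
give \eqref{sftmu} even for a quarter turn of the lattice.

Suppose that the rates $c_b$ are invariant under reflections and permutations of the axes.
Then \eqref{mob} shows that $\sigma(r)$ is a multiple of the identity. For every $d\ge2$ the theorem
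gives the isometric relation of \cite{IFR},
\[
I(q)-I(q')=E\cdot(q'-q)\qquad\text{whenever }|q|=|q'|,
\]
even when the mobility cannot be computed.

More generally, let $\sigma(r)=\sigma_0(r)A$ with $A$ positive definite. The symmetry group is then
$\{U:UAU^t=A\}$, as for the diffusions of \cite{SFT}. Let $\widehat\sigma_0$ be the concave envelope
of $\sigma_0$, evaluated at $\rho$. Since $\sigma_0\ge0$ vanishes at $r=0,1$, formula \eqref{main}
becomes
\[
\mu(\lambda)=\tfrac12\,\widehat\sigma_0\,\max\{\lambda\cdot A(\lambda+2E),\,0\}.
\]
With $|E|_A^2=E\cdot AE$ and $|q|_*^2=q\cdot A^{-1}q$, its Legendre transform is
\begin{equation}\label{explicit}
I(q)=\begin{cases}
|E|_A\,|q|_*-E\cdot q, & |q|_*\le\widehat\sigma_0|E|_A,\\[2pt]
|q-\widehat\sigma_0AE|_*^2/(2\widehat\sigma_0), & |q|_*\ge\widehat\sigma_0|E|_A .
\end{cases}
\end{equation}
The SFT holds on both branches, although the first is not the Gaussian LDF of a flat profile.

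For an explicit family, take $c_s=a_s[1+\beta_s(\eta_{-e_s}+\eta_{2e_s})]$ with $a_s>0$ and
$\beta_s\ge0$. The form $c\,p\cdot\xi$ is of the type \eqref{window} with $\ell=2$, so it is
divergence free. By \eqref{orth}, $F=0$ is optimal in \eqref{mob}, and $\sigma$ is diagonal with
\[
\sigma_{ss}(r)=2a_s\,r(1-r)(1+2\beta_sr).
\]
If all $\beta_s$ vanish, this is anisotropic simple exclusion, and \eqref{explicit} holds with
$A=\operatorname{diag}(a_s)$ and $\widehat\sigma_0=2\rho(1-\rho)$. If all $\beta_s$ equal some
$\beta>1/2$ and $\rho<(2\beta-1)/(4\beta)$, then
\[
\widehat\sigma_0=\rho\,\frac{(1+2\beta)^2}{4\beta}>\sigma_0(\rho).
\]
In this case a flat profile gives the wrong answer on the Gaussian branch too, but the symmetry
persists.

The restriction made in (ii) for $d=2$ loses no continuous symmetry. The proof that \eqref{stab} is
necessary used only (i), so it applies to every model for which \eqref{sftmu} holds asymptotically.
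In coordinates where $\sigma(1/2)$ is the identity, the solutions of \eqref{stab} form a subgroup
of $O(2)$. If this subgroup is infinite, it contains a rotation other than $\pm1$, which forces every
$\sigma(r)$ to be scalar. For instance, the example above with $d=2$ and $\beta_1\ne\beta_2$ has no
continuous SFT.

\section{Diffusive scaling}\label{sec:diff}

We now take $\eps=1/L$, as in \cite{SFT}. Density gradients then contribute to the LDF at leading
order, and the LDF can feel the shape of the torus. Tiz\'on-Escamilla \emph{et al.} \cite{TPGH}
studied this regime in $d=2$ by a linear stability analysis in MFT, travelling-wave solutions and
simulations. They found an isometric Gaussian phase and a direction-dependent phase beyond it.
The next result proves, at half filling, that their stability threshold is exactly where the
continuous SFT ends.

\begin{proposition*}
Let $d\ge2$, $c_b=1$ and $\rho=1/2$, and write $\mu_L=\mu_{\infty,L,1/L}$.
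\begin{enumerate}
\item[(a)] If $|E|^2-|\lambda+E|^2\le4\pi^2$, then $\mu_L(\lambda)\to\frac14\lambda\cdot(\lambda+2E)$.
\item[(b)] If $|E|>2\pi$, there are $\lambda,\lambda'$ with $|\lambda+E|=|\lambda'+E|$ and
$\limsup_L\mu_L(\lambda')<\liminf_L\mu_L(\lambda)$.
\end{enumerate}
Thus \eqref{sftmu} holds as $L\to\infty$, for all $\lambda$ and all rotations, if and only if
$|E|\le2\pi$.
\end{proposition*}

\begin{proof}
Put $\kappa=|E|^2-|h|^2$. A \emph{profile} is a function $m$ on the unit torus with $|m|\le1$ and
$\int m=0$. Its Fourier coefficients are $\widehat m(k)=\int m\,e^{-2\pi ik\cdot x}$. Let $\Phi$ be a
real, translation-invariant polynomial in finitely many of them. Set
$u=2\nabla(\delta\Phi/\delta m)$ and
\[
\mathcal G_\Phi(m)=\kappa\int m^2-\int\frac{|\nabla m|^2}{1-m^2}+\int(1-m^2)(2h\cdot u+|u|^2),
\]
with $\mathcal G_\Phi(m)=-\infty$ if $m\notin H^1$.

\medskip\noindent
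\emph{Step 1: a macroscopic upper bound.} We show that
\begin{equation}\label{macro}
\kappa+4\limsup_L\mu_L(\lambda)\le\sup_m\mathcal G_\Phi(m).
\end{equation}
The argument is a static version of the standard replacement and energy estimates \cite{KL,BGL}.
Let $m_x=2\eta_x-1$ and $m^L=L^{-d}\sum_xm_x\delta_{x/L}$, and use $\phi=L^d\Phi(m^L)$ in
\eqref{sandwich}. For $b=(x,x+e_s)$ we have $\nabla_b\phi=\eps\,\xi_b\cdot u(x/L,m^L)+O(L^{-2})$.
The maximiser $f$ satisfies \eqref{apriori}, by the same proof as before. Along a subsequence
attaining the upper limit, the law of $m^L$ under $f^2$ converges weakly to a law $P$ on profiles.

Let $V(x,m)$ be a trigonometric polynomial in $x$ whose coefficients are polynomials in finitely many
$\widehat m(k)$. An exchange alters $V(\cdot,m^L)$ by $O(L^{-d-1})$. By \eqref{apriori}, the average
$\la f^2V(x/L,m^L)\,m_xm_y\ra$ therefore changes by $O(1/L)$ when $y$ moves one step, avoiding $x$.
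So $m_{x+e_s}$ can be replaced by a smooth average over a range $aL$, with an error $O(a)+o(1)$.
Letting $L\to\infty$ and then $a\to0$, we get
\begin{equation}\label{replace}
L^{-d}\sum_x\big\la f^2\,V(x/L,m^L)\,(\eta_x-\eta_{x+e_s})^2\big\ra
\to\frac12\int P(dm)\int V\,(1-m^2).
\end{equation}
In particular $4L^{2-d}K(f,\phi)\to\int P(dm)\int(1-m^2)|h+u|^2$.

Since $\sum_b\sinh(\eps E\cdot\xi_b)=0$, we have
\[
D(f)=\frac12\sum_b\la(f-f^b)^2\ra+\sum_b\big\la f^2[\cosh(\eps E\cdot\xi_b)-1]\big\ra .
\]
By \eqref{replace}, $4L^{2-d}$ times the second sum tends to $|E|^2\int P(dm)\int(1-m^2)$.
For the first sum take $V$ vector valued and $g_b=\xi_b\cdot V(x/L,m^L)$, and use
$(f-f^b)^2\ge\eps g_b(f^2-(f^b)^2)-\eps^2g_b^2\bar f_b^2$. Summation by parts and \eqref{replace} give
\[
\liminf L^{2-d}\sum_b\la(f-f^b)^2\ra\ge\int P(dm)\int\Big[m\,\nabla\cdot V-\frac12(1-m^2)|V|^2\Big].
\]
For fixed $m$, the supremum of the inner integral over a countable $C^1$-dense family of trigonometric
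fields is $\frac12\int|\nabla m|^2/(1-m^2)$. The best choice among finitely many of these fields is
measurable in $m$, and can be approximated in $L^2(P)$ using polynomial coefficients.
By monotone convergence the supremum may be taken inside the $P$-integral. This proves \eqref{macro}.

For $\kappa\le4\pi^2$, the Poincar\'e inequality $\int|\nabla m|^2\ge4\pi^2\int m^2$ gives
$\mathcal G_0\le0$. Hence $\limsup\mu_L(\lambda)\le-\kappa/4$. Part (i) of the theorem gives the
matching lower bound, which proves (a).

\medskip\noindent
\emph{Step 2: $h$ along an axis.} Let $|E|>2\pi$ and $\kappa=4\pi^2+\delta$ with $\delta>0$ small,
so that $|h|$ stays bounded away from zero. Take $h=|h|e_1$ and $m(x)=\sqrt{2w}\cos2\pi x_2$.
Use the trial state $f^2\propto\prod_xe^{\alpha_x\eta_x}$ with density $(1+m)/2$. It is invariant under
exchanges in the direction $e_1$, so $J_b=f^2\,h\cdot\xi_b$ is a form with zero divergence.
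By \eqref{flow} and \eqref{local},
\begin{gather*}
\liminf 4L^{2-d}\inf_\phi K(f,\phi)\ge|h|^2\int(1-m^2),\\
4L^{2-d}D(f)\to\int(1-m^2)\Big|E-\frac{\nabla m}{1-m^2}\Big|^2 .
\end{gather*}
The cross term in the last integral vanishes. Thus $\kappa+4\liminf\mu_L(\lambda)$ is at least
$\mathcal G_0(m)=\delta w-2\pi^2w^2+O(w^3)$. Choosing $w=\delta/(4\pi^2)$ yields
\begin{equation}\label{axis}
\kappa+4\liminf_L\mu_L(\lambda)\ge\frac{\delta^2}{8\pi^2}-O(\delta^3).
\end{equation}

\medskip\noindent
\emph{Step 3: $h$ along the diagonal.} Keep $|h|$ as in Step 2, but let $h=\lambda'+E$ have
$h_s^2=|h|^2/d$ for all $s$. Given a profile $m\in H^1$, put
\begin{gather*}
\zeta_s=\widehat m(e_s),\qquad m_1=\sum_s2\operatorname{Re}(\zeta_se^{2\pi ix_s}),\\
w_s=2|\zeta_s|^2,\qquad w=\sum_sw_s,\qquad y=\|m-m_1\|_2 .
\end{gather*}
Then $\int m^2=w+y^2\le1$. For $t\in(0,1]$ choose
\[
\Phi=\frac{t}{4\pi}\sum_sh_s\operatorname{Im}\Big(\zeta_s^2\,\overline{\widehat m(2e_s)}\Big).
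\]
Uniformly in $x$, this gives
$u_s=2th_s\operatorname{Re}(\zeta_s^2e^{4\pi ix_s})+O(t\sqrt w\,y)$.
All modes of $m-m_1$ have $|k|^2\ge2$. Using also $(1-m^2)^{-1}\ge1+m^2$ and $\int u=0$, we find
for $\delta\le2\pi^2$ that
\begin{equation}\label{G}
\mathcal G_\Phi(m)\le\delta w-2\pi^2y^2-\frac14\|\nabla(m^2)\|_2^2-2\int m^2\,h\cdot u+\int|u|^2 .
\end{equation}

The Fourier coefficients of $m^2$ and $m_1^2$ differ by at most $2\sqrt w\,y+y^2$. A direct
computation gives
\[
\frac14\|\nabla(m_1^2)\|_2^2=2\pi^2\Big(\sum_sw_s^2+4\sum_{s<s'}w_sw_{s'}\Big)\ge2\pi^2w^2 .
\]
Keeping only the finitely many modes of $m_1^2$, we obtain
\begin{equation}\label{quartic}
\tfrac12\|\nabla(m^2)\|_2\ge\sqrt2\,\pi w-C(\sqrt w\,y+y^2).
\end{equation}
In particular $w\le C(\|\nabla(m^2)\|_2+y)$. The last two terms of \eqref{G} are bounded by
$Ct(w^2+y^2)$. We can therefore fix $t>0$ and $c_0>0$, independent of $\delta$, such that
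\[
\mathcal G_\Phi(m)\le\delta w-c_0(w^2+y^2)
\]
for all profiles. Hence $\mathcal G_\Phi(m)\ge0$ forces $w=O(\delta)$ and $y=O(\delta)$.
For such profiles, \eqref{G} and \eqref{quartic} give
\begin{align*}
\mathcal G_\Phi(m)&\le\delta w-2\pi^2w^2-\Big(t-\frac{t^2}2\Big)\sum_sh_s^2w_s^2+O(\delta^{5/2})\\
&\le\delta w-\Big(2\pi^2+\frac{t|h|^2}{2d^2}\Big)w^2+O(\delta^{5/2}).
\end{align*}
Maximising over $w$ and applying \eqref{macro},
\[
\kappa+4\limsup_L\mu_L(\lambda')\le\frac{\delta^2}{8\pi^2+2t|h|^2/d^2}+O(\delta^{5/2}).
\]
For small $\delta$ this is strictly below the right-hand side of \eqref{axis}, which proves (b).
\end{proof}

\section{Conclusions}

We have proved a spatial fluctuation theorem with a continuous symmetry group for interacting lattice
gases, including non-gradient ones. In the limit of weak field and large volume, the current LDF is
given by \eqref{main}, and the admissible transformations are exactly those that preserve the mobility
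at every density. They need not be symmetries of the microscopic dynamics. When the field is of order
$1/L$, large size alone does not make the symmetry continuous: for simple exclusion at half filling it
does so precisely for $|E|\le2\pi$.

Several cases remain open. Our models are reversible at zero field with respect to Bernoulli measures,
and lattice gases with an interaction energy would need a different construction of the flows.
In $d=2$ with density-dependent anisotropy there is no continuous symmetry, and we have only the
bounds in (i). We have also not determined the threshold of Section~\ref{sec:diff} away from half
filling.

\end{document}
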